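\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\REC}{\mathsf{REC}}
\newcommand{\Cam}{\mathsf{Cam}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conv}{{\downarrow}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title[Classifying strongly indivisible graphs]{The strength of the classification of strongly indivisible graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{strongly indivisible} if, however its vertices are divided into two pieces, one piece induces a copy of the whole graph. Cameron proved that the only countably infinite examples are the complete, edgeless and random graphs. Dzhafarov, Solomon and Volpi asked whether this classification is provable in $\RCA$, and whether it holds in the $\omega$-model $\REC$. We answer both questions negatively, and show that the classification lies strictly between $\WKL$ and $\ACA$. It is incomparable with Ramsey's theorem for pairs, is $\Pi^1_1$-conservative over $\RCA$, and is not equivalent to any set of $\Pi^1_2$ sentences.
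\end{abstract}

\maketitle

\section{Introduction}

The effective content of a partition theorem is often hard to predict from its classical proof. Indivisibility, which asks that some color in each finite coloring of a structure contain a copy of that structure, is a good example. The random graph is computably indivisible, but Gill \cite{Gill} proved that the Henson graphs are not. Their indivisibility has been studied further by Cholak, Dobrinen and McCoy \cite{CDM}.

One can demand instead that an entire color be a copy. A graph $G$ is \emph{strongly indivisible}, or has the \emph{pigeonhole property}, if each partition of its vertices into two pieces has a piece isomorphic to $G$. Henson \cite{Henson} observed that the random graph $\mathcal{R}$ has this property. Cameron \cite{Cam} proved that the only other countably infinite examples are the complete graph $K_\omega$ and its complement $\overline{K}_\omega$. We write $\Cam$ for this classification.

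Dzhafarov, Solomon and Volpi \cite{DSV} began the study of $\Cam$ in reverse mathematics; see also Volpi's thesis \cite{Volpi}. They observed that it is provable in $\ACA$, and showed that individual steps in Cameron's proof are equivalent to $\ACA$ and to $\mathsf{I}\Sigma^0_2$. These equivalences give no lower bound for the theorem itself, and they left open whether it is provable in $\RCA$ or true in $\REC$. Towards a positive answer, they proved that $\REC$ has no counterexample with an isolated vertex in which the vertices of finite degree form a c.e.\ set.

Our aim is to answer these questions and to locate $\Cam$ among the usual subsystems. The results are collected in Theorem \ref{thm:main}, after the definitions in Section \ref{sec:formal}.

In Section \ref{sec:rec}, we define a computable graph $G^*$ that has both an edge and an isolated vertex, but is strongly indivisible in $\REC$. In fact, every partition of $G^*$ that is not of PA degree computes an isomorphism between $G^*$ and one of its pieces. The same argument shows that $\Cam$ implies $\WKL$.

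In Section \ref{sec:cone}, we show that if a partition of $G^*$ does not compute $\emptyset'$, then such an isomorphism can be added to it without computing $\emptyset'$. It follows that $\Cam$ is not a consequence of any collection of principles with cone avoidance, such as $\WKL+\RT$.

This might suggest that $\Cam$ is equivalent to $\ACA$. In Sections \ref{sec:conservation}--\ref{sec:persistent}, we prove that it is not. It is conservative over $\WKL$ for a large class of $\Pi^1_2$ sentences, so it implies neither $\ACA$ nor $\mathsf{I}\Sigma^0_2$. Thus neither of the strong steps in Cameron's proof can be recovered from his theorem. The reason is that a model can refute the strong indivisibility of a graph by containing a partition while omitting the relevant isomorphisms.

We refer to Simpson \cite{Simpson} and Soare \cite{Soare} for background in reverse mathematics and computability theory.

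\section{The formal statement}
\label{sec:formal}

Graphs are formalized as in \cite[Section 2]{DSV}. We identify a set of vertices with the subgraph it induces, and a partition $V=X_0\sqcup X_1$ with the corresponding coloring $X:V\to 2$. The set of neighbors of $a$ is $N(a)$. A vertex is \emph{isolated} if it has no neighbors, and \emph{universal} if it is adjacent to all other vertices. A graph is \emph{random} if for all disjoint finite sets $A,B$ of vertices, some vertex outside $A\cup B$ is adjacent to all of $A$ and none of $B$. Since $\RCA$ proves that any two random graphs are isomorphic \cite[Proposition 2.3]{DSV}, the classification can be stated as follows.

\medskip
\noindent $\Cam$: \emph{Every infinite strongly indivisible graph is complete, edgeless or random.}
\medskip

Strong indivisibility is a $\Pi^1_2$ property, so $\Cam$ is a $\Pi^1_3$ sentence. It suffices to consider graphs with vertex set $\NN$. Following \cite{HSS}, a sentence is \emph{restricted $\Pi^1_2$} if it has the form $\forall X(\theta(X)\to\exists Y\,\psi(X,Y))$ with $\theta$ arithmetical and $\psi$ a $\Sigma^0_3$ formula.

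\begin{thm}
\label{thm:main}
Over $\RCA$, the principle $\Cam$ lies strictly between $\WKL$ and $\ACA$. More precisely, the following hold.
\begin{enumerate}
\item $\RCA+\Cam$ proves $\WKL$. In particular, $\Cam$ fails in $\REC$.
\item Some $\omega$-model of $\WKL+\RT$ does not satisfy $\Cam$.
\item Some $\omega$-model of $\RCA+\Cam$ satisfies neither $\RT$ nor $\ACA$.
\item $\RCA+\Cam$ and $\WKL$ prove the same restricted $\Pi^1_2$ sentences. Hence $\Cam$ is $\Pi^1_1$-conservative over $\RCA$ and does not imply $\mathsf{B}\Sigma^0_2$.
\item $\Cam$ is not equivalent to any set of $\Pi^1_2$ sentences, even in $\omega$-models of $\RCA$.
\end{enumerate}
\end{thm}

We use three standard consequences of $\Sigma^0_1$ induction; see \cite[Section II.3]{Simpson}. \emph{Bounded comprehension} says that the numbers below $n$ satisfying a $\Sigma^0_1$ or $\Pi^0_1$ formula form a finite set. \emph{Strong bounding} says that all numbers below $n$ satisfying a $\Sigma^0_1$ formula have witnesses below a common bound. Finally, a sequence can be built by iterating a $\Sigma^0_1$ search, provided that the search preserves a $\Sigma^0_1$ invariant and succeeds whenever the invariant holds.

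\section{Failure in $\REC$}
\label{sec:rec}

We work in $\RCA$. Fix a set $Z$. Let $J$ be the $\Sigma^0_1$ class $\{e:\Phi^Z_e(e)\conv\}$, which need not exist as a set, and let $J_s$ be its approximation at stage $s$. Regard each number $v$ as the code of a triple $\langle A(v),e(v),m(v)\rangle$, where $A(v)$ is a finite set and the last coordinate is padding. Define a graph $G^Z$ on $\NN$ by declaring, for $u<v$, that
\[
u \text{ and } v \text{ are adjacent} \iff u\in A(v) \text{ and } e(u)\in J_v .
\]
Call $v$ \emph{active} if $e(v)\in J$, and let $L(v)$ be the set of neighbors of $v$ that are smaller than $v$. Every element of $L(v)$ is active. Conversely, padding gives the following property.
\begin{itemize}
\item[(E)] For every finite set $A$ of active vertices and every $e$, there are arbitrarily large $v$ with $L(v)=A$ and $e(v)=e$.
\end{itemize}
Thus $G^Z$ has an edge. It also has an isolated vertex, namely $\langle\emptyset,e,0\rangle$ for any $e\notin J$. So it is not complete, edgeless or random. We write $G^*$ for the computable graph $G^{\emptyset}$.

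\begin{thm}[$\RCA$]
\label{thm:wkl}
If there are disjoint $Z$-c.e.\ classes $W_0$ and $W_1$ with no separating set, then $G^Z$ is strongly indivisible.
\end{thm}

Since $\Sigma^0_1$ separation is equivalent to $\WKL$ \cite[Lemma IV.4.4]{Simpson}, this gives Theorem \ref{thm:main}(1). Taking $W_i=\{n:\Phi_n(n)=i\}$ in the $\omega$-model of $X$-computable sets gives the following corollary.

\begin{cor}
If a partition $X$ of $G^*$ is not of PA degree, then $X$ computes an isomorphism from $G^*$ onto $X_0$ or $X_1$.
\end{cor}

The vertices of finite degree in $G^*$ are exactly the inactive ones. Hence ``c.e.'' cannot be replaced by ``co-c.e.'' in \cite[Theorem 4.1]{DSV}.

The idea is to build isomorphisms onto both pieces at once. As in the usual proof that $\mathcal{R}$ is strongly indivisible, one new vertex can have the right neighbors for both maps, and its color decides which map is extended. It must also be active exactly when its preimage is, so its index has to anticipate its color. The inseparable pair provides such an index. This disjunctive construction is in the spirit of Lachlan's theorem \cite{Lachlan} that an $m$-complete product of two c.e.\ sets has an $m$-complete factor. We isolate the back-and-forth argument, since it is needed again in Section \ref{sec:cone}.

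\begin{lem}[$\RCA$]
\label{lem:baf}
Let $X$ be a partition of $G^Z$. Let $\sim$ be a $\Sigma^0_1$ relation, possibly with set parameters, such that $e\sim e'$ implies $(e\in J\leftrightarrow e'\in J)$. Suppose that for all finite sets $A_0\subseteq X_0$ and $A_1\subseteq X_1$ of active vertices, and all $e_0,e_1,m$, there are $i<2$ and $y\in X_i$ with
\[
y>m,\qquad L(y)\cap X_i=A_i,\qquad e_i\sim e(y).
\]
Then $G^Z$ is isomorphic to $X_0$ or $X_1$.
\end{lem}

\begin{proof}
We may assume that $\sim$ is reflexive. Call a finite partial isomorphism $p$ from $G^Z$ to $X_i$ \emph{good} if for every $u\in\dom p$,
\[
e(u)\sim e(p(u)),\qquad L(u)\subseteq\dom p,\qquad L(p(u))\cap X_i\subseteq\ran p .
\]
At the start of stage $s$ we have good maps $p_i$ into $X_i$ with $X_i\cap[0,s)\subseteq\ran p_i$, for $i<2$. This invariant is $\Sigma^0_1$. Initially both maps are empty, and each stage has two steps.

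First, for $i<2$ let $x_i$ be the least vertex outside $\dom p_i$. By goodness, $x_i$ has no larger neighbor in $\dom p_i$, so its neighbors in $\dom p_i$ are exactly the elements of $L(x_i)$. These are active, and hence so are the elements of $A_i=p_i(L(x_i))$. Apply the hypothesis with $e_i=e(x_i)$ and with $m$ above all vertices used so far. For the resulting $i$ and $y$, set $p_i(x_i)=y$. The neighbors of $y$ in the old range are exactly the elements of $A_i$, so the extended map is good.

Second, let $j=X(s)$, and suppose $s\notin\ran p_j$. By goodness, the neighbors of $s$ in $\ran p_j$ are exactly the elements of $L(s)\cap X_j$. Their preimages form a set $A$ of active vertices. By (E), choose $x$ above all vertices used so far with $L(x)=A$ and $e(x)=e(s)$, and set $p_j(x)=s$. Again the extended map is good.

Some $i$ is chosen in the first step at infinitely many stages. The union of the maps $p_i$ is then total and onto $X_i$. It exists by $\Delta^0_1$ comprehension, and is the required isomorphism.
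\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wkl}]
By the $s$-$m$-$n$ theorem, there is a function $k$ such that
\[
k(n,e_0,e_1)\in J\iff(\exists i<2)(n\in W_i\wedge e_i\in J).
\]
Let $\sim$ consist of the pairs $(e_i,k(n,e_0,e_1))$ with $i<2$ and $n\in W_i$. Since $W_0$ and $W_1$ are disjoint, $e\sim e'$ implies $(e\in J\leftrightarrow e'\in J)$.

Fix a partition $X$, and fix $A_0,A_1,e_0,e_1,m$ as in Lemma \ref{lem:baf}. Using (E), let $y_n$ be the least vertex above $m$ with $L(y_n)=A_0\cup A_1$ and $e(y_n)=k(n,e_0,e_1)$. The set $\{n:y_n\in X_1\}$ cannot both contain $W_0$ and be disjoint from $W_1$. So there are $n$ and $i$ with $n\in W_i$ and $y_n\in X_i$. Then $L(y_n)\cap X_i=A_i$ and $e_i\sim e(y_n)$, and Lemma \ref{lem:baf} applies.
\end{proof}

\section{Cone avoidance}
\label{sec:cone}

In this section we work with the standard natural numbers and with $G^*$, so $J=\emptyset'$.

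\begin{thm}
\label{thm:cone}
Suppose $\emptyset'\not\leq_T Y$, and let $X\leq_T Y$ be a partition of $G^*$. There is an isomorphism $f$ from $G^*$ onto $X_0$ or $X_1$ such that $\emptyset'\not\leq_T Y\oplus f$.
\end{thm}

In particular, a partition of $G^*$ with neither piece classically isomorphic to $G^*$ must compute $\emptyset'$. This strengthens \cite[Theorem 3.5]{DSV}, which gives a computable graph whose partitions of this kind are all noncomputable. It is optimal, because Cameron's proof produces a $\emptyset'$-computable partition.

Say that a $\Pi^1_2$ sentence $\forall X\exists W\,\theta(X,W)$ \emph{avoids $\emptyset'$} if, whenever $X\leq_T Y$ and $\emptyset'\not\leq_T Y$, there is a $W$ with $\theta(X,W)$ and $\emptyset'\not\leq_T Y\oplus W$.

\begin{cor}
\label{cor:cone}
Any set of $\Pi^1_2$ sentences that avoid $\emptyset'$ holds in some $\omega$-model of $\RCA+\neg\Cam$.
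\end{cor}

\begin{proof}
By Theorem \ref{thm:cone}, we may add the sentence ``$G^*$ is strongly indivisible'' to the set. Build $Y_0\leq_T Y_1\leq_T\cdots$, none computing $\emptyset'$, so that each instance computable from some $Y_n$ has a solution computable from some $Y_m$. The Turing ideal they generate is the required model.
\end{proof}

Weak K\"onig's lemma avoids $\emptyset'$ by the cone avoidance basis theorem \cite{JS}: if $\emptyset'\not\leq_T Y$, then every nonempty $\Pi^0_1(Y)$ class in $2^\omega$ has a member $W$ with $\emptyset'\not\leq_T Y\oplus W$. By Seetapun's theorem \cite{SS}, $\RT$ also avoids $\emptyset'$. So Corollary \ref{cor:cone} gives Theorem \ref{thm:main}(2).

To prove Theorem \ref{thm:cone}, we make $J$ a cut in a linear order, and generically add a function that never moves a point across the cut. The use of $\Pi^0_1$ classes to guess at $J$ follows the pattern of the cone avoidance arguments in \cite{SS} and \cite{DJ}.

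\begin{lem}
\label{lem:h}
Suppose $J\not\leq_T Y$, and let $\prec$ be a $Y$-computable linear order on $\omega$ in which $J$ is an initial segment. Let $E_0,E_1,\dots$ be uniformly $Y$-c.e.\ sets such that $T=\bigcap_nE_n\setminus J$ is coinitial in $\omega\setminus J$. There is a function $h$ with $J\not\leq_T Y\oplus h$ such that, for all $n$ and $e$,
\begin{equation}
\label{eq:h}
h(n,e)\in E_n\qquad\text{and}\qquad h(n,e)\in J\leftrightarrow e\in J .
\end{equation}
\end{lem}

\begin{proof}
Each $E_n$ meets $J$. Otherwise $\omega\setminus J$ would be the upward closure of $E_n$, and so would be $Y$-c.e.

A condition is a pair $(q,\pi)$. Here $q$ is a finite partial function satisfying \eqref{eq:h}, and $\pi$ is a partition of $\omega$ into finitely many $\prec$-convex cells, each meeting $T$, with $J\not\leq_T Y\oplus\pi$. The first cell necessarily contains $J$. An extension may enlarge $q$ and refine $\pi$, but a new value at $(n,e)$ must lie in the same cell of $\pi$ as $e$. We start with $(\emptyset,\{\omega\})$. Any $(n,e)$ can be added to the domain: use an element of $E_n\cap J$ if $e\in J$, and an element of $T$ in the cell of $e$ otherwise.

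It remains to extend a given $(q,\pi)$ so as to ensure $\Phi^{Y\oplus h}\neq J$ for a given $\Phi$. Let $P$ be the first cell of $\pi$, and fix $t\in P\cap T$. Let $\mathcal{C}$ be the class of initial segments $\beta$ of $\prec$ with $J\subseteq\beta$ and $t\notin\beta$. Since $J$ is c.e., this is a $\Pi^0_1(Y)$ class, and it contains $J$.

Call a finite function $r\supseteq q$ \emph{admissible} if each new value $r(n,e)$ lies in $E_n$ and in the cell of $e$. This property is c.e.\ in $Y\oplus\pi$. Say that $r$ \emph{respects} $\beta$ if $r(n,e)\in\beta\leftrightarrow e\in\beta$ for each new value. Then $(r,\pi)$ extends $(q,\pi)$ exactly when $r$ is admissible and respects $J$. If such an $r$ gives $\Phi^{Y\oplus r}(k)\conv\neq J(k)$ for some $k$, we are done. So assume that none does.

We claim that there are $k$ and $\beta\in\mathcal{C}$ such that no admissible $r$ respecting both $J$ and $\beta$ makes $\Phi^{Y\oplus r}(k)$ converge. Suppose not. Given $k$, search for a value $v$ and finitely many admissible functions $r$ with $\Phi^{Y\oplus r}(k)\conv=v$, such that every member of $\mathcal{C}$ is respected by one of them. Each $r$ respects a clopen class of sets. So by compactness, the search is effective in $Y\oplus\pi$ and succeeds for $v=J(k)$. It succeeds for no other $v$, because $J\in\mathcal{C}$. Thus $J\leq_T Y\oplus\pi$, a contradiction.

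Fix $k$ and $\beta$ as in the claim. If $\beta=J$, then $(q,\pi)$ already forces divergence at $k$. Otherwise, choose $t'\in T\cap\beta$. Consider the pairs $(\beta_0,\beta_1)\in\mathcal{C}^2$ with $t'\in\beta_1\setminus\beta_0$ such that no admissible $r$ respecting both $\beta_0$ and $\beta_1$ makes $\Phi^{Y\oplus r}(k)$ converge. They form a $\Pi^0_1(Y\oplus\pi)$ class containing $(J,\beta)$. Choose a member with $J\not\leq_T Y\oplus\pi\oplus\beta_0\oplus\beta_1$. Then $\beta_0\neq J$, so $\beta_0$ meets $T$. The sets $\beta_1\setminus\beta_0$ and $P\setminus\beta_1$ contain $t'$ and $t$ respectively. Replacing $P$ by these three cells gives a condition that forces divergence at $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Consider the linear orders $\prec$ on $\omega$ in which every $J_s$ is an initial segment. They form a nonempty $\Pi^0_1$ class, and $J$ is an initial segment of each. By the cone avoidance basis theorem, we may assume that $Y$ computes one of them.

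For $i<2$, a finite set $A\subseteq X_i$ of active vertices, and $m\in\omega$, let
\[
E^i_{A,m}=\{e(y): y\in X_i,\ y>m,\ L(y)\cap X_i=A\}.
\]
Each $e$ belongs either to all the sets $E^0_{A,m}$ or to all the sets $E^1_{A,m}$. Indeed, given $(A_0,m_0)$ and $(A_1,m_1)$, property (E) provides $y>m_0,m_1$ with $L(y)=A_0\cup A_1$ and $e(y)=e$, and then $e\in E^i_{A_i,m_i}$ for $i=X(y)$.

Hence we can fix $i$ such that $\bigcap_{A,m}E^i_{A,m}\setminus J$ is coinitial in $\omega\setminus J$. The relevant pairs $(A,m)$ form an infinite $Y$-c.e.\ set, so we can list the sets $E^i_{A,m}$ as a uniformly $Y$-c.e.\ sequence. Take $h$ from Lemma \ref{lem:h}, and let $\sim$ consist of the pairs $(e,h(n,e))$. The hypothesis of Lemma \ref{lem:baf} holds, always with this $i$. Applying that lemma in the $\omega$-model of $(Y\oplus h)$-computable sets gives $f$.
\end{proof}

\section{Conservation and induction}
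\label{sec:conservation}

From now on, models are countable, and an \emph{extension} of a model has the same first order part $\NN$. We name a model by its second order part. Unless qualified by ``standard'', the word ``finite'' has its meaning in the model. ``Almost'' means up to a finite set.

Let $\cS\models\WKL$. An extension $\cS'$ of $\cS$ is \emph{mild} if $\cS'\models\WKL$ and every tree $T\subseteq\NN^{<\NN}$ in $\cS$ with a path in $\cS'$ has a path in $\cS$. Mildness is transitive, and the union of a chain $\cS_0\subseteq\cS_1\subseteq\cdots$ of successive mild extensions is mild over each $\cS_n$.

\begin{lem}
\label{lem:absolute}
Let $\cS'$ be a mild extension of $\cS$, and let $\psi(Y)$ be a $\Sigma^0_3$ formula with parameters in $\cS$. If $\psi$ has a solution in $\cS'$, then it has one in $\cS$. In particular, graphs in $\cS$ that are isomorphic in $\cS'$ are isomorphic in $\cS$.
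\end{lem}

\begin{proof}
After fixing a witness for the outer quantifier, we may assume that $\psi(Y)$ is $\forall m\exists n\,\theta(m,Y\res n)$ with $\theta$ bounded. The pairs $(Y,w)$ with $\forall m\,\theta(m,Y\res w(m))$ are the paths through a tree in $\cS$, and any solution $Y$ computes a suitable $w$ from the parameters. For the last statement, being an isomorphism is a $\Pi^0_2$ property.
\end{proof}

\begin{thm}
\label{thm:extension}
Every countable model of $\WKL$ has a mild extension satisfying $\Cam$.
\end{thm}

Call a graph $G\in\cS$ with vertex set $\NN$ \emph{persistent over $\cS$} if it is strongly indivisible in every mild extension of $\cS$, including $\cS$ itself. The theorem rests on the following version of Cameron's classification.

\begin{prop}
\label{prop:persistent}
If $G$ is persistent over $\cS$, then $\cS$ satisfies that $G$ is complete, edgeless or random.
\end{prop}

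We postpone its proof to the next two sections, and first draw the consequences.

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Starting with the given model, build a chain of mild extensions, with bookkeeping so that every graph on $\NN$ in the union is eventually considered. Suppose we consider $G\in\cS_n$, and $G$ is not complete, edgeless or random. These properties are arithmetical, so they do not change in extensions. By Proposition \ref{prop:persistent}, we can choose $\cS_{n+1}$ to contain a partition with neither piece isomorphic to $G$ in $\cS_{n+1}$. By Lemma \ref{lem:absolute}, neither piece is isomorphic to $G$ in the union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)--(5)]
For (3), start with a countable $\omega$-model of $\WKL$ consisting of low sets \cite{JS}, and take a mild extension satisfying $\Cam$. By Jockusch \cite{Jockusch}, some computable $2$-coloring of pairs has no infinite $\Delta^0_2$ homogeneous set. By Lemma \ref{lem:absolute}, it has no infinite homogeneous set in the extension. So $\RT$ fails there, and hence so does $\ACA$.

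For (4), one direction follows from (1). If a restricted $\Pi^1_2$ sentence is not provable in $\WKL$, then it fails in a countable model of $\WKL$. By Lemma \ref{lem:absolute}, it still fails in the extension given by Theorem \ref{thm:extension}. Every $\Pi^1_1$ sentence is equivalent to a restricted $\Pi^1_2$ sentence, and $\WKL$ is $\Pi^1_1$-conservative over $\RCA$ by Harrington's theorem \cite[Section IX.2]{Simpson}. Finally, $\mathsf{B}\Sigma^0_2$ is a scheme of $\Pi^1_1$ sentences that $\RCA$ does not prove.

For (5), let $\cS$ be a countable Turing ideal omitting $\emptyset'$, and let $X\in\cS$ be a partition of $G^*$. By the exact pair theorem (see \cite{Soare}), $\cS$ has an upper bound $Y$ that does not compute $\emptyset'$. Take $f$ from Theorem \ref{thm:cone}. Iterating the cone avoidance basis theorem gives a countable $\omega$-model of $\WKL$ that contains $Y\oplus f$ and omits $\emptyset'$. This has a mild extension satisfying $\Cam$, which still omits $\emptyset'$ because $\emptyset'$ is a $\Pi^0_2$ singleton.

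Repeating this step, we obtain an increasing sequence of $\omega$-models of $\RCA+\Cam$ in whose union $G^*$ is strongly indivisible. Every $\Pi^1_2$ sentence true in all the models of the sequence is true in the union, but $\Cam$ is not.
\end{proof}

\section{Forcing with partial colorings}
\label{sec:forcing}

Fix $\cS\models\WKL$. A \emph{partial coloring} is a function $c\in\cS$ from a set in $\cS$ to $2$. We write $V_c=\NN\setminus\dom c$ for the set of uncolored vertices, and regard binary strings as partial colorings. A \emph{forcing} is a nonempty collection $\PP$ of partial colorings that is closed under finite extensions and ordered by extension. It need not be definable in $\cS$.

A \emph{functional} $\Phi$ has an index in $\NN$ and may use an additional oracle from $\cS$. There are only countably many functionals. We write $\Phi^\tau\res n\conv$ if $\Phi^\tau(k)$ converges for all $k<n$.

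We need the hyperimmune-free form of Harrington's theorem, for which see Freund and Uftring \cite[Theorem 2.15]{FU}.

\begin{thm}
\label{thm:harrington}
Every countable model of $\RCA$ has a countable extension satisfying $\WKL$ in which each function $\NN\to\NN$ is majorized by a function of the original model.
\end{thm}

The next lemma adapts the usual preservation arguments for Cohen forcing, as in \cite{HSS}. Those arguments make only finite extensions, so they apply to every forcing in our sense.

\begin{lem}
\label{lem:generic}
Let $\PP$ be a forcing, and let $X$ be a sufficiently generic coloring for $\PP$. Then $X$ belongs to a mild extension of $\cS$ in which each function is majorized by a total function of the form $\Phi^X$.
\end{lem}

\begin{proof}
By genericity, $X$ is total and each $X\res s$ is a string in the model. So a $\Sigma^0_1$ formula with parameters in $\cS\cup\{X\}$ can be written as $\exists s\,\theta(k,X\res s)$, where $\theta$ is bounded and has parameters in $\cS$. Given $c\in\PP$ and $a\in\NN$, use bounded comprehension to choose a string $\tau$ compatible with $c$ that maximizes the size of
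\[
\{k<a:(\exists s\leq|\tau|)\,\theta(k,\tau\res s)\}.
\]
If $X$ extends $c\cup\tau$, this finite set equals $\{k<a:\exists s\,\theta(k,X\res s)\}$. Hence $\Sigma^0_1$ induction holds relative to $X$. The sets that are $\Delta^0_1$ in $X$ and parameters from $\cS$ therefore form a model of $\RCA$ \cite[Lemma IX.1.8]{Simpson}. Let $\cS'$ be its extension given by Theorem \ref{thm:harrington}. It remains to check mildness.

Let $T\in\cS$ be a tree with no path in $\cS$. Let $U\in\cS$ be the tree of finite sequences that majorize some node of $T$ of the same length. By bounded K\"onig's lemma \cite[Lemma IV.1.4]{Simpson}, $U$ has no path in $\cS$. Given $c$ and $\Phi$, there are therefore a string $\sigma$ compatible with $c$ and a number $n$ such that either
\begin{itemize}
\item $\Phi^\sigma\res n\conv$ and $\Phi^\sigma\res n\notin U$, or
\item no $\tau\supseteq\sigma$ compatible with $c$ has $\Phi^\tau\res n\conv$.
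\end{itemize}
Otherwise, successive searches for longer computations would produce a path through $U$ in $\cS$. The condition $c\cup\sigma$ ensures that $\Phi^X$ is not a path through $U$, so by genericity no $\Phi^X$ is. A path through $T$ in $\cS'$ would be majorized by some total $\Phi^X$, which would be a path through $U$. So $T$ has no path in $\cS'$.
\end{proof}

Say that a function $b$ \emph{bounds} an isomorphism $f$ if, for all $x$ and $n$, $x<n$ implies $f(x)<b(n)$, and $f(x)<n$ implies $x<b(n)$. In any model of $\RCA$, every isomorphism has a bound. The next lemma turns persistence into a statement about colorings in the ground model.

\begin{lem}
\label{lem:forced}
Let $G$ be persistent over $\cS$, and let $\PP$ be a forcing. There are $c\in\PP$, $i<2$ and a functional $\Phi$ with the following properties.
\begin{enumerate}
\item[(a)] For every $d\in\PP$ extending $c$ and every $n$, some string $\tau$ compatible with $d$ has $\Phi^\tau\res n\conv$.
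\item[(b)] If $Y\in\cS$ is a total coloring extending $c$ and $\Phi^Y$ is total, then $\cS$ contains an isomorphism from $G$ onto $Y_i$ bounded by $\Phi^Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose not, and fix $c$, $i$ and $\Phi$. If (a) fails, some extension of $c$ forces $\Phi^X$ to be partial. Suppose instead that (b) fails for $Y$. The isomorphisms from $G$ onto $Y_i$ bounded by $\Phi^Y$, paired with their inverses, are the paths through a bounded tree. Each level of this tree depends on only finitely much of $Y$. By bounded K\"onig's lemma, some level is empty. So for large $s$, the condition $c\cup Y\res s$ ensures that $\Phi^X$ bounds no isomorphism from $G$ onto $X_i$.

Thus for sufficiently generic $X$, no total $\Phi^X$ bounds an isomorphism from $G$ onto either piece. Then $G$ is not strongly indivisible in the extension given by Lemma \ref{lem:generic}, a contradiction.
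\end{proof}

\section{Persistent graphs}
\label{sec:persistent}

Fix a graph $G$ that is persistent over $\cS$. Sets and isomorphisms belong to $\cS$ unless we say otherwise.

Let $H$ be a graph, and let $A$ be a finite set of its vertices. A \emph{type of $H$ over $A$} is a set of the form $\{v\in H\setminus A:N(v)\cap A=B\}$ with $B\subseteq A$. When $H$ is not named, it is $G$. We use three notions, each of which is invariant under isomorphism, provably in $\RCA$.
\begin{itemize}
\item $H$ is \emph{tame} if it has a \emph{threshold}, that is, a function $g$ with $g(n)\geq n$ such that every finite type of $H$ over a subset of $[0,n)$ is contained in $[0,g(n))$.
\item $H$ is \emph{independent} if any two infinite types of $H$ over disjoint sets have infinite intersection.
\item A vertex $a$ \emph{splits} a set $P$ if $P\cap N(a)$ and $P\setminus N(a)$ are both infinite. A vertex of $H$ is \emph{mixed in $H$} if it splits the vertex set of $H$.
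\end{itemize}

We prove that $G$ is tame, that it is independent if it has a mixed vertex, and that its mixed vertices form a set in $\cS$. These facts replace the uses of $\ACA$ and $\mathsf{I}\Sigma^0_2$ in Cameron's proof. Strong indivisibility in $\cS$ gives the following deletion property.
\begin{itemize}
\item[(D)] Suppose $D\subseteq W\subseteq\NN$ and $W\cong G$. If $D$ is finite, or if $G$ has a mixed vertex and the graph $D$ has none, then $W\setminus D\cong G$.
\end{itemize}

\begin{lem}
\label{lem:tame}
$G$ is tame.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:forced} to the forcing of all finite partial colorings, obtaining $c$, $i$ and $\Phi$. By (a), each string extending $c$ can be extended to a total coloring $Y\in\cS$ with $\Phi^Y$ total.

Given $n$, search for strings $c\subseteq\sigma_0\subseteq\sigma_1\subseteq\cdots$, of lengths $\ell_0<\ell_1<\cdots$, such that $\Phi^{\sigma_0}(n)$ converges to some $n'\leq\ell_0$, and $\Phi^{\sigma_{k+1}}(\ell_k)$ converges for each $k$. Let $k^*=(\ell_0+1)2^{n'}$, and let $g(n)$ be the maximum of $n$ and the values $\Phi^{\sigma_{k+1}}(\ell_k)$ for $k\leq k^*$. Then $g\in\cS$. Outside $[0,n)$, a type over a subset of $[0,n)$ is a union of types over $[0,n)$. So it suffices to show that each finite type $p$ over $[0,n)$ is contained in $[0,g(n))$.

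Let $m=|p|$. Call a type over $[0,n')$ \emph{$k$-small} if it has at most $m$ elements in $[\ell_k,\infty)$. We claim that for each $k$, there are $Y\supseteq\sigma_k$ and an isomorphism $f:G\to Y_i$ bounded by $\Phi^Y$ such that
\begin{equation}
\label{eq:small}
f(p)\subseteq[0,\ell_k),\text{ and each type over }[0,n')\text{ that meets }f(p)\text{ is $k$-small.}
\end{equation}
By bounded comprehension and strong bounding, $\sigma_k$ has a finite extension with two properties. It gives color $1-i$ to all elements of $k$-small types in $[\ell_k,\infty)$, and it gives color $i$ to more than $m$ elements of every other type over $[0,n')$. Extend this string to $Y\in\cS$ with $\Phi^Y$ total, and take $f$ from (b).

Now $f(p)$ is a type of $Y_i$ over $f([0,n))\subseteq[0,n')$, and it has $m$ elements. If it meets a type $q$ over $[0,n')$, then it contains $q\cap Y_i$. So $q$ is $k$-small, and $q\cap Y_i\subseteq[0,\ell_k)$. Since $n'\leq\ell_k$, this proves the claim.

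Taking $k=0$ in \eqref{eq:small} gives $m\leq\ell_0$. Call $k$ \emph{bad} if some $(k+1)$-small type meets $[\ell_k,\ell_{k+1})$. One type can witness this for at most $m+1$ values of $k$, because it has at most $m$ elements beyond the first such interval. So at most $(m+1)2^{n'}\leq k^*$ of the numbers $k\leq k^*$ are bad. Fix one that is not, and apply the claim to $k+1$. Then $f(p)$ is contained in $[0,\ell_{k+1})$ and misses $[\ell_k,\ell_{k+1})$. Therefore each element of $p$ is less than $\Phi^Y(\ell_k)=\Phi^{\sigma_{k+1}}(\ell_k)\leq g(n)$.
\end{proof}

Fix a threshold $g$ for $G$. To prove independence, we show that its failure would allow us to destroy tameness in both pieces of a partition. We wait for a proposed threshold for $X_i$ to converge, put a larger element of some type into $X_i$, and then put the rest of that type into $X_{1-i}$. The next lemma records what this strategy requires.

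\begin{lem}
\label{lem:kill}
There is no forcing $\PP$ such that, for all $c\in\PP$ and $i<2$, there is a type $q$ over a finite set $A$ satisfying the following conditions.
\begin{enumerate}
\item[(K1)] $A\subseteq V_c\cup c^{-1}(i)$.
\item[(K2)] $q\cap c^{-1}(i)$ is finite and $q\cap V_c$ is infinite.
\item[(K3)] Every finite extension $c'$ of $c$ has an extension in $\PP$ that gives color $1-i$ to all of $q\cap V_{c'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\PP$ is such a forcing. Given $c$, $i$ and $\Phi$, choose $q$ and $A$ as above, and choose $n$ with $A\subseteq[0,n)$. Extend $c$ to give $A$ color $i$. If no compatible string makes $\Phi$ converge on $n$, this condition forces $\Phi^X$ to be partial. Otherwise, extend finitely to obtain convergence, give color $i$ to an uncolored element of $q$ above the resulting value, and apply (K3). For any coloring $X$ extending this condition, $q\cap X_i$ is a finite type of $X_i$ over $A$ with an element above $\Phi^X(n)$.

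So for sufficiently generic $X$, no total $\Phi^X$ majorizes a threshold for $X_0$ or $X_1$. Neither piece is tame in the extension given by Lemma \ref{lem:generic}, while $g$ remains a threshold for $G$. This contradicts persistence.
\end{proof}

\begin{lem}
\label{lem:independent}
If $G$ has a mixed vertex, then $G$ is independent.
\end{lem}

\begin{proof}
An \emph{atom} of a graph $H$ is an infinite type $r$ of $H$ such that, for every finite $A\subseteq H$, $r$ is almost contained in a single type over $A$. The subgraph induced on an atom has no mixed vertex. We first show that $G$ has no atoms, and then deduce independence.

\textit{Step 1. $G$ has no atoms.} Suppose it has one. Let $\PP$ consist of the partial colorings $c$ such that $V_c\cong G$ and, for some standard $k$, the following holds: for every finite $A\subseteq V_c$, the set $\dom c$ is almost contained in a union of at most $k$ types over $A$. The empty coloring belongs to $\PP$, and $\PP$ is closed under finite extensions by (D).

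Fix $c\in\PP$ with witness $k$, and fix $i<2$. Put $W_0=V_c$. For $j\leq k$, choose an atom $r_j$ of the graph $W_j$, say over $A_j\subseteq W_j$, and put $W_{j+1}=W_j\setminus r_j$. These choices are possible because (D) gives $W_j\cong G$ for all $j\leq k+1$.

Let $A=\bigcup_{j\leq k}A_j$. By induction on $j$, whether a vertex of $V_c\setminus A$ belongs to $r_j$ depends only on its type over $A$. Since $V_c$ is tame, a sufficiently large element of $r_j$ lies in a type $q_j$ over $A$ for which $q_j\cap V_c$ is infinite. We have $q_j\cap V_c\subseteq r_j$, so $q_0,\dots,q_k$ are distinct. By the choice of $k$, one of them, say $q$, has finite intersection with $\dom c$. It satisfies (K1) and (K2).

For (K3), extend $c'$ by giving color $1-i$ to all uncolored vertices of $r_0\cup\dots\cup r_k$. The new uncolored set is $W_{k+1}$ with a finite set removed, so it is isomorphic to $G$. Over any of its finite subsets, each $r_j$ is almost contained in one type. So the new coloring belongs to $\PP$, with witness $2k+1$. This contradicts Lemma \ref{lem:kill}.

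\textit{Step 2. Wide sets.} The \emph{trace} of a vertex $a$ on a set $P$ is $N(a)\cap P$, taken up to almost equality. Say that $P$ is \emph{$U$-wide} if there is no finite $B$ such that the vertices of $U\setminus B$ have only a standard finite number of traces on $P$. This property is preserved by enlarging $P$ or $U$, and by changing either of them finitely. We need three further facts.
\begin{enumerate}
\item[(W1)] If $P$ is $U$-wide, and $P$ and $U$ are each divided into a standard finite number of pieces, then some piece of $P$ is $U'$-wide for some piece $U'$ of $U$.
\item[(W2)] If $P$ is $U$-wide, there is a set $A\subseteq U$ of standard finite size such that at least five types over $A$ have infinite intersection with $P$.
\item[(W3)] Every infinite type is $\NN$-wide.
\end{enumerate}
If (W1) failed, the union of the exceptional sets $B$ for all pairs of pieces would show that $P$ is not $U$-wide, since a trace on $P$ is determined by its restrictions to the pieces. For (W2), let $A$ consist of $17$ vertices of $U$ with distinct traces on $P$. Each of these traces is almost a union of infinite sets $P\cap r$, with $r$ a type over $A$, and four such sets have only $16$ unions.

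For (W3), let $P$ be an infinite type over $A$. Suppose that every vertex outside a finite set $B$ has the same trace on $P$ as one of $a_1,\dots,a_k$. Choose $n$ above $A\cup B\cup\{a_1,\dots,a_k\}$, and let $r$ be the type over $[0,n)$ of an element of $P$ above $g(n)$. Then $r$ is an infinite subset of $P$, and no vertex splits it. For any $n'\geq n$, all elements of $r$ above $g(n')$ have the same type over $[0,n')$. Otherwise $r$ would contain two infinite types over $[0,n')$, and some vertex would split it. So $r$ is an atom, contrary to Step 1.

\textit{Step 3. Independence.} Suppose $P_0$ and $P_1$ are infinite types over disjoint sets $A_0$ and $A_1$, and $P_0\cap P_1$ is finite. Let $\PP$ consist of the partial colorings $c$ such that, for both $j<2$,
\[
A_j\subseteq c^{-1}(j),\qquad P_j\cap c^{-1}(j)\text{ is finite},\qquad P_j\cap V_c\text{ is $V_c$-wide}.
\]
This collection is nonempty by (W3), and is closed under finite extensions.

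Fix $c\in\PP$ and $i<2$. Apply (W2) to $P_i\cap V_c$ to obtain $A\subseteq V_c$. Divide $V_c$ into cells: one cell $P_i\cap V_c\cap r$ for each type $r$ over $A$, and one cell for the remainder. By (W1), for each $j<2$ there are cells $C_j$ and $C_j'$ such that $P_j\cap C_j$ is $C_j'$-wide. Choose an infinite cell $P_i\cap V_c\cap r$ different from these four, and let $q=P_i\cap r$.

Then $q$ is a type over $A_i\cup A$ satisfying (K1) and (K2). For (K3), give color $1-i$ to exactly $q\cap V_{c'}$. The cells $C_j$ and $C_j'$ remain almost entirely uncolored, and $q\cap P_{1-i}$ is finite. So the result belongs to $\PP$, again contradicting Lemma \ref{lem:kill}.
\end{proof}

Let $M$ be the class of mixed vertices of $G$. It is $\Sigma^0_1$, since $x\in M$ if and only if $x$ has both a neighbor and a non-neighbor in $[g(x+1),\infty)$. The graph $G^*$ is tame and independent, and its mixed vertices are the active ones. So it is the next lemma that rules out $G^*$ in models omitting $\emptyset'$.

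\begin{lem}
\label{lem:mixed}
$M\in\cS$.
\end{lem}

\begin{proof}
We may assume that $M$ is nonempty, so $G$ is independent. We build a copy of $G$ whose mixed vertices visibly form a set.

\textit{Claim 1. Each $y\in M$ has arbitrarily large neighbors and arbitrarily large non-neighbors in $M$.}

Otherwise, one of the two types $p$ over $\{y\}$ satisfies $p\cap M\subseteq[0,m)$ for some $m$. Since $\NN\setminus\{y\}\cong G$, there is a vertex $z\in M$ other than $y$. Let $D=(p\cap N(z))\setminus[0,m)$. This set misses $M$, so it contains neither $y$ nor $z$, and the graph $D$ has no mixed vertex. By (D), $\NN\setminus D$ is isomorphic to $G$, and so is independent. The sets $p\setminus D$ and $N(z)\setminus D$ are types of $\NN\setminus D$ over $\{y\}$ and $\{z\}$. They are infinite, because $p\setminus N(z)$ and $N(z)\setminus p$ are infinite by the independence of $G$. But their intersection is finite, a contradiction.

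Now let $\PP$ consist of the partial colorings whose domains have bounded intersection with $M$. Take $c$, $i$ and $\Phi$ from Lemma \ref{lem:forced}.

\textit{Claim 2. For every string $\sigma$ compatible with $c$ and every $n$, there is a string $\tau\supseteq\sigma$ compatible with $c$ such that $\Phi^\tau\res n\conv$ and $M$ contains the set}
\[
F_\tau=\{v\in V_c:|\sigma|\leq v<|\tau|\text{ and }\tau(v)=i\}.
\]

Suppose the claim fails for $\sigma$ and $n$. Consider the following $\Pi^0_1$ conditions on a set $D\subseteq V_c\setminus[0,|\sigma|)$: it misses $M$, and it meets $F_\tau$ for every $\tau\supseteq\sigma$ compatible with $c$ such that $\Phi^\tau\res n\conv$. The class $\{v\in V_c: v\geq|\sigma|,\ v\notin M\}$ satisfies these conditions, and its initial segments exist by bounded comprehension. So the associated binary tree is infinite, and $\WKL$ provides such a set $D\in\cS$. Extending $c\cup\sigma$ by giving $D$ color $1-i$ yields a condition in $\PP$ that contradicts Lemma \ref{lem:forced}(a). This proves Claim 2.

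We build a total coloring $Y\in\cS$ as the union of strings compatible with $c$, starting with the empty string. At stage $s$, first use Claim 2 to make $\Phi$ converge on $[0,s)$. Then extend to a longer string that gives color $i$ to a new neighbor and a new non-neighbor of each $y<s$ enumerated into $M$ by stage $s$. Choose these new vertices in $M\cap V_c$, which is possible by Claim 1 because $M\cap\dom c$ is bounded. Every other vertex colored in this second step receives its color from $c$ if it has one, and color $1-i$ otherwise. All the searches are $\Sigma^0_1$.

By construction, $\Phi^Y$ is total and $Y_i\cap V_c\subseteq M$. Every element of $M$ splits $Y_i$, and no other vertex can. So the mixed vertices of the graph $Y_i$ form the class
\[
Y_i\cap M=(Y_i\cap V_c)\cup(Y_i\cap M\cap\dom c).
\]
The last term is bounded and $\Sigma^0_1$, so this class belongs to $\cS$. By Lemma \ref{lem:forced}(b), there is an isomorphism $f:G\to Y_i$ in $\cS$. Hence $M=f^{-1}(Y_i\cap M)\in\cS$.
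\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:persistent}]
A vertex $x$ is isolated if and only if $x\notin M$ and $x$ has no neighbor $v\leq g(x+1)$. Indeed, if $x$ has finite degree then all its neighbors are below $g(x+1)$, and if it has cofinite degree then $g(x+1)$ is a neighbor. So by Lemma \ref{lem:mixed}, the isolated vertices form a set in $\cS$. Symmetrically, so do the universal vertices. We can now follow the case division in Cameron's proof.

\textit{Case 1. $G$ has an isolated vertex.} The subgraph on the non-isolated vertices has no isolated vertex, so it is not isomorphic to $G$. By strong indivisibility, $G$ is isomorphic to its set of isolated vertices, and so is edgeless.

\textit{Case 2. $G$ has a universal vertex.} The symmetric argument shows that $G$ is complete.

\textit{Case 3. $G$ has neither kind of vertex.} If $x$ had finite degree, then $\NN\setminus N(x)$ would be a copy of $G$ with an isolated vertex, by (D). Similarly, no vertex has cofinite degree. So every vertex is mixed, and $G$ is independent by Lemma \ref{lem:independent}.

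Fix a finite set $B$, and let $p_n$ be the type over $[0,n)$ determined by $B\cap[0,n)$. Then $p_0=\NN$, and $p_{n+1}$ is the intersection of $p_n$ with an infinite type over $\{n\}$. By independence, if $p_n$ is infinite then so is $p_{n+1}$. Moreover, $p_n$ is infinite exactly when it has an element $v\geq g(n)$, which is a $\Sigma^0_1$ condition. By $\Sigma^0_1$ induction, every $p_n$ is infinite. As $B$ was arbitrary, $G$ is random.
\end{proof}

This completes the proofs of Theorems \ref{thm:extension} and \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Cam} P.~J. Cameron, \emph{The random graph}, in The Mathematics of Paul Erd\H{o}s II, Algorithms Combin. 14, Springer, 1997, 333--351.

\bibitem{CDM} P.~Cholak, N.~Dobrinen and C.~McCoy, \emph{The Henson graphs: colorings and codings}, arXiv:2604.09894.

\bibitem{DJ} D.~Dzhafarov and C.~G. Jockusch, Jr., \emph{Ramsey's theorem and cone avoidance}, J. Symbolic Logic 74 (2009), 557--578.

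\bibitem{DSV} D.~Dzhafarov, R.~Solomon and A.~Volpi, \emph{Effectiveness and strong graph indivisibility}, arXiv:2411.16950.

\bibitem{FU} A.~Freund and P.~Uftring, \emph{More conservativity for weak K\H{o}nig's lemma}, arXiv:2410.20591.

\bibitem{Gill} K.~Gill, \emph{A note on the indivisibility of the Henson graphs}, arXiv:2310.20097.

\bibitem{Henson} C.~W. Henson, \emph{A family of countable homogeneous graphs}, Pacific J. Math. 38 (1971), 69--83.

\bibitem{HSS} D.~R. Hirschfeldt, R.~A. Shore and T.~A. Slaman, \emph{The atomic model theorem and type omitting}, Trans. Amer. Math. Soc. 361 (2009), 5805--5837.

\bibitem{Jockusch} C.~G. Jockusch, Jr., \emph{Ramsey's theorem and recursion theory}, J. Symbolic Logic 37 (1972), 268--280.

\bibitem{JS} C.~G. Jockusch, Jr. and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. 173 (1972), 33--56.

\bibitem{Lachlan} A.~H. Lachlan, \emph{A note on universal sets}, J. Symbolic Logic 31 (1966), 573--574.

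\bibitem{SS} D.~Seetapun and T.~A. Slaman, \emph{On the strength of Ramsey's theorem}, Notre Dame J. Formal Logic 36 (1995), 570--582.

\bibitem{Simpson} S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{Soare} R.~I. Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.

\bibitem{Volpi} A.~Volpi, \emph{On some Ramsey like statements}, Ph.D. thesis, University of Udine, 2026.

\end{thebibliography}

\end{document}
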